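\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}
\title{A stability theorem for quantum discord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The quantum discord of a bipartite state vanishes exactly when
the state is quantum-classical. We prove that this characterization is
stable, uniformly in the dimensions of both systems: a state with discord
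at most $\eps\le 1/2$ lies within $6\,\eps^{1/4}\sqrt{\log(1/\eps)}$ of a
quantum-classical state in trace norm. The exponent $1/4$ is optimal. As
consequences, an ensemble that almost attains the Holevo bound is close to
a commuting ensemble, and the no-local-broadcasting theorem is stable with
constants independent of the system that is broadcast. We also show that
approximate invariance under a measure-and-prepare channel, which was known
to follow from small discord, is too weak to give our conclusion.
\end{abstract}

\section*{Introduction}
In \cite{OZ} H.~Ollivier and W.H.~Zurek, and in \cite{HV} L.~Henderson and
V.~Vedral, studied the part of the mutual information of a bipartite state
$\rho$ that is lost in every measurement of the second system. This is the
quantum discord $D(\rho)$. It vanishes if and only if $\rho$ is
quantum-classical, that is, of the form $\sum_i p_i\,\alpha_i\otimes
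e_ie_i^*$ with $(e_i)$ an orthonormal basis (see \cite{OZ} and
\cite{Datta}). This leads to the faithfulness problem for discord: must a
state with small discord be close to a quantum-classical state, with a bound
that does not depend on the dimensions? In this paper we answer this question
affirmatively. Writing $\dist(\rho)$ for the trace norm distance from $\rho$
to the quantum-classical states, we prove that
\begin{equation*}
D(\rho)\le\eps\le\tfrac12
\qquad\Longrightarrow\qquad
\dist(\rho)\le 6\,\eps^{1/4}\sqrt{\log(1/\eps)} .
\end{equation*}
Pinsker's inequality would suggest the exponent $1/2$. However, we construct
states with arbitrarily small nonzero discord for which $\dist(\rho)\ge
c\,D(\rho)^{1/4}$. So the estimate is optimal up to the logarithmic factor.
We do not know whether that factor can be removed.

To our knowledge no dimension-free bound on $\dist(\rho)$ in terms of
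$D(\rho)$ was available, at any rate of convergence. The closest result is
due to K.P.~Seshadreesan and M.M.~Wilde \cite{SW}. From the recovery theorem
of Fawzi and Renner \cite{FR} they deduced that some measure-and-prepare
channel on the second system moves $\rho$ by at most $2D(\rho)^{1/2}$. Lower
bounds on the discord in terms of approximate broadcasting were given by
M.~Piani \cite{Piani}. These results do not produce a quantum-classical
state, and we will exhibit states that are arbitrarily close to being
invariant under a measure-and-prepare channel while $\dist(\rho)\ge 1/4$.
There was also reason to expect a negative answer. The discord is an infimum
of conditional mutual informations, and a state with small conditional
mutual information can be far from every quantum Markov chain
\cite{ILW,CSW}.

Our estimate gives stable forms of two other characterizations of
commutativity. The first is the case of equality in the Holevo bound
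\cite{Holevo}. Here the constants depend neither on the dimension nor on the
number of states. The second is the no-broadcasting theorem \cite{BCFJS} in
its local form \cite{PHH,LS}. Here they depend logarithmically on the
dimension of the reference system, and not at all on the system that is
broadcast.

The following conventions are used throughout. The Hilbert spaces $A$ and
$B$ are finite dimensional, $\rho$ is a density operator on $A\otimes B$ and
$\sigma=\Tr_A\rho$. An operator $b$ on $B$ is identified with $1\otimes b$,
and $vv^*$ is the operator $\xi\mapsto\langle v,\xi\rangle v$. The operator,
trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$. Logarithms are natural and $S$ is the von Neumann entropy.
Complex powers and logarithms of a positive operator are taken on its
support and are zero on its kernel.

A measurement on $B$ is a finite family $M=(M_y)$ of positive operators with
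sum $1$. It determines probabilities $p_y$ and states $\alpha_y$ on $A$ by
$p_y\alpha_y=\Tr_B(M_y\rho)$. We put
\begin{equation*}
D_M=S(\sigma)-S(\rho)+\sum_y p_yS(\alpha_y)
\qquad\text{and}\qquad D(\rho)=\inf_M D_M .
\end{equation*}
Thus $D_M$ is the mutual information $I(A:B)$ minus the mutual information
between $A$ and the outcome. Since $S$ is concave, it suffices to take the
infimum over measurements with all $M_y$ of rank one. Allowing only
projective measurements can only increase $D(\rho)$, so our estimate also
covers that version of the discord.

In the first section we turn the entropy condition into a Hilbert-Schmidt
approximation of $\rho^{1/2}$. In the second we obtain from it an
overcomplete family of approximate eigenvectors of $\rho^{1/2}$, and in the
third we replace that family by an orthonormal basis. The three stability
theorems are proved in the fourth section, and the last section contains the
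two examples announced above.

\section{The construction of the operator $W$}
In this section and the next we assume that $\sigma$ is invertible and that
\begin{equation*}
D(\rho)<\eps\le\tfrac1{16}.
\end{equation*}
We fix a measurement $M$ with all $M_y$ of rank one and $D_M<\eps$. The use
of complex interpolation to bound a difference of entropies is taken from
\cite{Wilde}. Recovery theorems correspond to the line
$\operatorname{Re}z=1/2$ for the function below. We need the line
$\operatorname{Re}z=1/4$.

\begin{defin}
For $z\in\C$ and $t\in\R$ we define
\begin{equation*}
F(z)=\sum_y\Tr\bigl(\rho^{1-z}(\alpha_y^z\otimes\sigma^zM_y)\bigr),
\qquad
Y_t=\sum_y\alpha_y^{1/2}\otimes\sigma^{it}M_y\sigma^{-it}.
\end{equation*}
\end{defin}
The function $F$ is a finite linear combination of exponentials $e^{cz}$
with $c$ real. So it is entire and bounded on vertical strips.

\begin{lemma}\label{lemF}
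For all $t\in\R$ the following hold.
\begin{enumerate}
\item $F(0)=1$ and $F'(0)=-D_M$.
\item $|F(it)|\le1$.
\item $|F(\frac14+it)|^2\le\Tr(\rho^{1/2}\sigma^{1/4}Y_t\sigma^{1/4})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_y$ be the support projection of $\alpha_y$. The product of the
positive operators $(1-s_y)\otimes M_y$ and $\rho$ has trace zero, so it
vanishes. Hence $\sum_y(s_y\otimes M_y)$ acts as the identity on the range
of $\rho$. This gives $F(0)=1$ and
\begin{align*}
F'(0)&=-\Tr(\rho\log\rho)+\sum_y\Tr\bigl(\rho(\log\alpha_y\otimes M_y)\bigr)
+\Tr(\rho\log\sigma)\\
&=S(\rho)-\sum_yp_yS(\alpha_y)-S(\sigma)=-D_M .
\end{align*}

We have $F(it)=\Tr(\rho^{1-it}\sigma^{it}K)$ with
$K=\sum_y\alpha_y^{it}\otimes M_y$. The operator $K$ is the compression of
the contraction $\bigoplus_y(\alpha_y^{it}\otimes1)$ by the isometry
$\xi\mapsto(M_y^{1/2}\xi)_y$. Since $\|\rho^{1-it}\|_1=1$, this proves ii).

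Finally let $z=\frac14+it$. Then $F(z)=\sum_y\Tr(b_yc_y)$, where
\begin{equation*}
b_y=M_y^{1/2}\rho^{1/2-it},\qquad
c_y=\rho^{1/4}(\alpha_y^z\otimes\sigma^zM_y^{1/2}).
\end{equation*}
We have $\sum_y\|b_y\|_2^2=1$ and
$\sum_y\|c_y\|_2^2=\Tr(\rho^{1/2}\sigma^{1/4}Y_t\sigma^{1/4})$. So iii) is
the Cauchy-Schwarz inequality.
\end{proof}

\begin{prop}\label{propW}
There exist finitely many vectors $v_y\in B$ with $\sum_yv_yv_y^*=1$ and
positive operators $a_y$ on $A$ with $\|a_y\|_2=1$, such that the operators
\begin{equation*}
Y=\sum_ya_y\otimes v_yv_y^*\qquad\text{and}\qquad
W=\sigma^{1/4}Y\sigma^{1/4}
\end{equation*}
satisfy $\Tr(\rho^{1/2}W)\ge e^{-\eps/2}$.
\end{prop}
\begin{proof}
Put $m=\sup_t|F(\frac14+it)|$. By lemma~\ref{lemF} and the three lines
theorem we have $|F(x)|\le m^{4x}$ for $0<x<\frac14$. Taking logarithms,
dividing by $x$ and letting $x\to0$, we find $-D_M\le4\log m$. So
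$m^2>e^{-\eps/2}$, and there is a $t\in\R$ with
$\Tr(\rho^{1/2}\sigma^{1/4}Y_t\sigma^{1/4})\ge e^{-\eps/2}$. Put
$a_y=\alpha_y^{1/2}$ and choose $v_y$ such that
$v_yv_y^*=\sigma^{it}M_y\sigma^{-it}$.
\end{proof}

We keep these $v_y$, $a_y$, $Y$ and $W$. Let $h=\frac12\log\sigma$ and choose
an orthonormal basis $(f_j)$ of $B$ with $hf_j=x_jf_j$. For an operator $T$
on $A\otimes B$ we denote by $T_{jk}$ its matrix entries in this basis. They
are operators on $A$. The next lemma says that $W$ is close to $\rho^{1/2}$
and almost commutes with $h$.

\begin{lemma}\label{lemW}
We have $1-\eps\le\|W\|_2^2\le1$, $\|\rho^{1/2}-W\|_2^2\le\eps$ and
\begin{equation*}
\sum_{j,k}(x_j-x_k)^2\,\|W_{jk}\|_2^2\le2\eps .
\end{equation*}
\end{lemma}
\begin{proof}
The operator $Y$ is the compression of $\bigoplus_ya_y$ by an isometry, so
$Y^2\le\sum_ya_y^2\otimes v_yv_y^*$. It follows that
$\Tr(\sigma Y^2)\le\sum_y\langle v_y,\sigma v_y\rangle=1$. On the other hand
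$Y_{kj}=Y_{jk}^*$ and $W_{jk}=e^{(x_j+x_k)/2}Y_{jk}$. Therefore
\begin{equation}\label{eqcosh}
\sum_{j,k}\cosh(x_j-x_k)\|W_{jk}\|_2^2
=\sum_{j,k}\frac{e^{2x_j}+e^{2x_k}}2\|Y_{jk}\|_2^2=\Tr(\sigma Y^2)\le1 .
\end{equation}
In particular $\|W\|_2\le1$. Since $\|\rho^{1/2}\|_2=1$,
proposition~\ref{propW} gives $\|W\|_2^2\ge e^{-\eps}\ge1-\eps$ and
$\|\rho^{1/2}-W\|_2^2\le2-2e^{-\eps/2}\le\eps$. The last statement follows
from \eqref{eqcosh} and the inequality $\cosh x\ge1+x^2/2$.
\end{proof}

\section{A frame of approximate eigenvectors}
For an operator $T$ on $A\otimes B$, an operator $\lambda$ on $A$ and a
vector $u\in B$, we write $Tu$ and $\lambda\otimes u$ for the maps
$\xi\mapsto T(\xi\otimes u)$ and $\xi\mapsto\lambda\xi\otimes u$ from $A$ to
$A\otimes B$. When they coincide we regard $u$ as an eigenvector of $T$ with
operator eigenvalue $\lambda$.

\begin{defin}
A labelled frame on $B$ consists of a $\sigma$-finite measure space
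$(\Omega,\mu)$, a measurable map $u:\Omega\to B$ and a measurable map
$\lambda$ from $\Omega$ to the selfadjoint operators on $A$, such that
\begin{equation*}
\int uu^*\,d\mu=1\qquad\text{and}\qquad
N:=\int\|\lambda\|_2^2\,\|u\|^2\,d\mu<\infty .
\end{equation*}
We call $N$ its mass, $T=\int\lambda\otimes uu^*\,d\mu$ its operator and
$E=N-\|T\|_2^2$ its defect.
\end{defin}
The integral defining $T$ converges by the Cauchy-Schwarz inequality,
because $\int\|u\|^2d\mu=\dim B$.

\begin{lemma}\label{lemE}
Every labelled frame satisfies
$E=\int\|Tu-\lambda\otimes u\|_2^2\,d\mu$. In particular $\|T\|_2^2\le N$.
\end{lemma}
\begin{proof}
Expand the square. Both $\int\|Tu\|_2^2\,d\mu$ and
$\int\Tr((\lambda\otimes u)^*Tu)\,d\mu$ are equal to $\Tr(T^2)$, while
$\int\|\lambda\otimes u\|_2^2\,d\mu=N$.
\end{proof}

The vectors $v_y$ may be spread over the whole spectrum of $h$. We localize
them with Gaussian windows, at a cost that is controlled by
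lemma~\ref{lemW}.

\begin{prop}\label{propframe}
There is a labelled frame on $B$ with
\begin{equation*}
N=1,\qquad E\le2\eps^{1/2}\qquad\text{and}\qquad
\|\rho^{1/2}-T\|_2\le\sqrt2\,\eps^{1/4}.
\end{equation*}
\end{prop}
\begin{proof}
Put $w=(\eps/2)^{1/2}$ and $g(x)=(2\pi w)^{-1/4}\exp(-x^2/(4w))$, so that
$g^2$ is the centred normal density of variance $w$. Let $\Omega$ be the set
of pairs $(y,s)$ with $s\in\R$, equipped with the product of counting measure
and Lebesgue measure. Define
\begin{equation*}
u(y,s)=g(h-s)v_y,\qquad\lambda(y,s)=e^{s-w}a_y .
\end{equation*}
Then $\int uu^*d\mu=\int g(h-s)^2ds=1$ and
\begin{equation*}
N=\sum_j\int e^{2s-2w}g(x_j-s)^2\,ds=\sum_je^{2x_j}=1 .
\end{equation*}
Completing the square, we obtain
\begin{equation*}
T_{jk}=\Bigl(\int e^{s-w}g(x_j-s)g(x_k-s)\,ds\Bigr)Y_{jk}
=e^{-\theta_{jk}}W_{jk},
\qquad\theta_{jk}=\frac w2+\frac{(x_j-x_k)^2}{8w}.
\end{equation*}
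By lemma~\ref{lemW},
\begin{equation*}
\sum_{j,k}\theta_{jk}\|W_{jk}\|_2^2\le\frac w2+\frac{\eps}{4w}=w .
\end{equation*}
For $\theta\ge0$ we have $1-e^{-2\theta}\le2\theta$ and
$(1-e^{-\theta})^2\le\theta$. Hence $\|W\|_2^2-\|T\|_2^2\le2w$ and
$\|W-T\|_2^2\le w$. Using lemma~\ref{lemW} again, and $\eps\le1/16$, we
conclude that
\begin{equation*}
E\le\eps+2w\le2\eps^{1/2}
\qquad\text{and}\qquad
\|\rho^{1/2}-T\|_2\le\eps^{1/2}+w^{1/2}\le\sqrt2\,\eps^{1/4}.\qedhere
\end{equation*}
\end{proof}

\section{The passage to an orthonormal basis}
This section concerns an arbitrary labelled frame, and $\rho$ plays no role
in it.

\begin{defin}
For an orthonormal basis $\be=(e_i)$ of $B$ and an operator $T$ on
$A\otimes B$ we define
\begin{equation*}
P_\be(T)=\sum_i e_ie_i^*\,T\,e_ie_i^*
\qquad\text{and}\qquad
\off(T)=\min_\be\|T-P_\be(T)\|_2^2 .
\end{equation*}
\end{defin}
The map $P_\be$ is positive and trace preserving, and it is an orthogonal
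projection for the Hilbert-Schmidt scalar product. A state is
quantum-classical if and only if it is fixed by some $P_\be$.

We will choose the basis one vector at a time. We draw a vector from the
frame, project the frame on its orthogonal complement, and repeat. This is
the sampling procedure for determinantal processes of \cite{HKPV}, and it is
closely related to the adaptive sampling of \cite{DRVW}. The fact we need is
that the expected defect does not grow.

Fix a labelled frame on $B$ and let $n=\dim B\ge2$. For a unit vector $e$
put $Q_e=1-ee^*$ and $\beta_e=\|Q_eTe\|_2^2$. The maps $Q_eu$ and $\lambda$
form a labelled frame on $e^\perp$, whose operator is $Q_eTQ_e$. We denote
its mass by $N_e$ and its defect by $E_e$.

\begin{lemma}\label{lemstep}
Draw $\omega\in\Omega$ from the probability measure $n^{-1}\|u\|^2d\mu$ and
put $e=u(\omega)/\|u(\omega)\|$. Then
\begin{equation*}
\EE\,\beta_e\le\frac En,\qquad
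\EE\,N_e=\Bigl(1-\frac1n\Bigr)N,\qquad
\EE\,E_e\le E .
\end{equation*}
\end{lemma}
\begin{proof}
Because $Q_e(\lambda(\omega)\otimes e)=0$, we have
$\beta_e\le\|Te-\lambda(\omega)\otimes e\|_2^2$. So the first statement
follows from lemma~\ref{lemE}. Next, $\EE\,ee^*=n^{-1}1$. This gives
$\EE\|Q_e\xi\|^2=(1-1/n)\|\xi\|^2$ for every $\xi\in B$, and hence the second
statement. It also gives $\EE\|Te\|_2^2=\|T\|_2^2/n$.

Write $T$ as a two by two block matrix for the decomposition
$B=\C e\oplus e^\perp$. The first column has squared norm $\|Te\|_2^2$. Since
$T$ is selfadjoint, both off-diagonal blocks have squared norm $\beta_e$.
Thus
\begin{equation*}
\|Q_eTQ_e\|_2^2=\|T\|_2^2-\|Te\|_2^2-\beta_e .
\end{equation*}
Taking expectations, we find
\begin{equation*}
\EE\,E_e=\Bigl(1-\frac1n\Bigr)\bigl(N-\|T\|_2^2\bigr)+\EE\,\beta_e\le E .
\qedhere
\end{equation*}
\end{proof}

Running the procedure to the end would cost a factor $\log n$. We stop when
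a fraction $r$ of the dimensions is left, because in expectation these carry
only a fraction $r$ of the mass.

\begin{prop}\label{propround}
For every labelled frame and every $0<r\le1$ we have
\begin{equation*}
\off(T)\le2E\bigl(1+\log(1/r)\bigr)+rN .
\end{equation*}
\end{prop}
\begin{proof}
Fix an integer $m\ge0$. We claim that every labelled frame on a space of
dimension $n\ge\max(m,1)$ satisfies
\begin{equation}\label{eqind}
\off(T)\le2E\sum_{k=m+1}^n\frac1k+\frac mn\,N .
\end{equation}
If $n=1$ we have $\off(T)=0$, and if $n=m$ we have
$\off(T)\le\|T\|_2^2\le N$. Let $n>\max(m,1)$ and assume the claim in
dimension $n-1$. Completing a unit vector $e$ by an optimal basis of
$e^\perp$, we get
\begin{equation*}
\off(T)\le2\beta_e+2E_e\sum_{k=m+1}^{n-1}\frac1k+\frac m{n-1}\,N_e .
\end{equation*}
By lemma~\ref{lemstep} the expectation of the right hand side is at most the
right hand side of \eqref{eqind}. This completes the induction.

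Now take $n=\dim B$ and $m=\lfloor rn\rfloor$. Then $m/n\le r$. The sum in
\eqref{eqind} is either empty or at most
$1+\log(n/(m+1))\le1+\log(1/r)$.
\end{proof}

\section{Three stability theorems}
From now on $\sigma$ need not be invertible. We first compare
$\off(\rho^{1/2})$ with $\dist(\rho)$. The state $\chi$ in the next proof is
the one used in \cite{RSI} to compute the Hellinger distance to the
quantum-classical states.

\begin{lemma}\label{lemdist}
For every orthonormal basis $\be$ there is a state $\chi$ with
$P_\be(\chi)=\chi$ and
$\|\rho-\chi\|_1\le2\|\rho^{1/2}-P_\be(\rho^{1/2})\|_2$. Moreover
\begin{equation*}
\off(\rho^{1/2})\le\dist(\rho)\le2\off(\rho^{1/2})^{1/2}.
\end{equation*}
\end{lemma}
\begin{proof}
For positive operators $a$ and $b$ we have the Powers-St{\o}rmer inequality
\cite{PS} and its elementary counterpart,
\begin{equation*}
\|a-b\|_2^2\le\|a^2-b^2\|_1\le\|a-b\|_2\,\|a+b\|_2 .
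\end{equation*}
The operator $Z=P_\be(\rho^{1/2})$ is positive and nonzero. Put $c=\|Z\|_2$
and $\chi=Z^2/c^2$. Then $\Tr(\rho^{1/2}\chi^{1/2})=c$, and the second
inequality gives
\begin{equation*}
\|\rho-\chi\|_1\le2(1-c^2)^{1/2}=2\|\rho^{1/2}-Z\|_2 .
\end{equation*}
If a state is fixed by $P_\be$, then so is its square root. Hence the first
inequality gives $\off(\rho^{1/2})\le\dist(\rho)$.
\end{proof}

We can now prove the main result.

\begin{prop}\label{main}
Let $\rho$ be a state on $A\otimes B$ and let $0<\eps\le1/2$. If
$D(\rho)\le\eps$, then
\begin{equation*}
\off(\rho^{1/2})\le9\,\eps^{1/2}\log(1/\eps)
\qquad\text{and}\qquad
\dist(\rho)\le6\,\eps^{1/4}\sqrt{\log(1/\eps)} .
\end{equation*}
\end{prop}
\begin{proof}
By lemma~\ref{lemdist} it suffices to prove the first inequality. For
$\eps\ge1/16$ its right hand side exceeds $1$ and there is nothing to prove.
By continuity in $\eps$ we may therefore assume that $D(\rho)<\eps\le1/16$.
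We may also replace $B$ by the support of $\sigma$. Indeed, compressing a
measurement to this support does not change $D_M$, and an orthonormal basis
of the support extends to one of $B$.

Take the labelled frame of proposition~\ref{propframe} and put
$\ell=\log(1/\eps)$, so that $\ell\ge\log16$. Proposition~\ref{propround}
with $r=4\eps^{1/2}$ gives
\begin{equation*}
\off(T)\le\eps^{1/2}(8-4\log4+2\ell)\le3\ell\,\eps^{1/2}.
\end{equation*}
Since $\id-P_\be$ is a contraction for the Hilbert-Schmidt norm,
\begin{equation*}
\off(\rho^{1/2})^{1/2}\le\off(T)^{1/2}+\|\rho^{1/2}-T\|_2
\le(\sqrt{3\ell}+\sqrt2)\,\eps^{1/4}\le3\sqrt\ell\,\eps^{1/4}.\qedhere
\end{equation*}
\end{proof}

Next we specialize to a classical system $A$. Let $(p_x,\rho_x)$ be a finite
ensemble of states on $B$. Its accessible information $I_{\rm acc}$ is the
supremum, over all measurements, of the mutual information between $x$ and
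the outcome. The Holevo bound says that $I_{\rm acc}$ is at most
\begin{equation*}
I_{\rm Hol}=S\Bigl(\sum_xp_x\rho_x\Bigr)-\sum_xp_xS(\rho_x).
\end{equation*}

\begin{prop}\label{holevo}
Let $0<\eps\le1/2$. If $I_{\rm Hol}-I_{\rm acc}\le\eps$, then there are
mutually commuting states $\chi_x$ on $B$ such that
\begin{equation*}
\sum_xp_x\|\rho_x-\chi_x\|_1\le6\,\eps^{1/4}\sqrt{\log(1/\eps)} .
\end{equation*}
\end{prop}
\begin{proof}
Let $A$ have an orthonormal basis indexed by $x$, and let
$\rho=\bigoplus_xp_x\rho_x$ be the corresponding block diagonal state on
$A\otimes B$. Then $D(\rho)=I_{\rm Hol}-I_{\rm acc}$. So
proposition~\ref{main} gives a basis $\be$ with
\begin{equation*}
\sum_xp_x\|\rho_x^{1/2}-P_\be(\rho_x^{1/2})\|_2^2
\le9\,\eps^{1/2}\log(1/\eps).
\end{equation*}
Apply the first part of lemma~\ref{lemdist} to every $\rho_x$, with this
basis and with a one-dimensional first system. The resulting states $\chi_x$
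are all diagonal in $\be$, and the Cauchy-Schwarz inequality gives the
estimate.
\end{proof}

The third theorem concerns broadcasting. A channel is a completely positive
trace preserving map. To pass from broadcasting to discord we use the
conditioning argument of Brand\~ao, Piani and Horodecki \cite{BPH}. We also
need Winter's form \cite{Winter} of the Alicki-Fannes inequality: if two
states on $A\otimes B$ are at trace norm distance at most $2\gamma$, then
their conditional entropies $S(A|B)$ differ by at most
\begin{equation}\label{eqAFW}
2\gamma\log\dim A+\log(1+\gamma)+\gamma\log(1+1/\gamma).
\end{equation}

\begin{prop}\label{broadcast}
There is a universal constant $C$ with the following property. Let
$k=\dim A\ge2$ and $0<\eta\le1/2$. Let $\Lambda$ be a channel from $B$ to
$B\otimes B$ whose two marginal channels satisfy
$\|(\id\otimes\Lambda_i)(\rho)-\rho\|_1\le\eta$ for $i=1,2$. Then
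\begin{equation*}
\dist(\rho)\le C\,\eta^{1/4}\log(k/\eta).
\end{equation*}
\end{prop}
\begin{proof}
Let $m\ge1$ be the least integer for which $n=2^m$ satisfies
$2k^2(2\log k/n)^{1/2}\le\eta$. Then $m$ is at most a universal multiple of
$\log(k/\eta)$. Applying $\Lambda$ to $\rho$ along a binary tree of depth
$m$, we get a state $\omega$ on $A\otimes B_1\otimes\dots\otimes B_n$. Since
channels contract the trace norm, its marginals satisfy
$\|\omega_{AB_j}-\rho\|_1\le m\eta$.

We measure $B_1,\dots,B_n$ in turn. At step $j$ let $z$ be the list of
earlier outcomes, $q_z$ its probability and $\omega^z$ the conditional state
on $A\otimes B_j$. Choose a two-outcome measurement on $B_j$ whose outcome
has maximal mutual information $I_z$ with $A$ in the state $\omega^z$. The
full list of outcomes has mutual information at most $\log k$ with $A$. By
the chain rule there is a step $j$ at which $\sum_zq_zI_z\le(\log k)/n$. We
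fix this $j$.

Put $G^z=\omega^z-\omega^z_A\otimes\omega^z_{B_j}$. Let $a$ and $b$ be
selfadjoint contractions on $A$ and $B_j$. Pinsker's inequality, applied
after the measurement $(1\pm b)/2$, gives
$|\Tr(G^z(a\otimes b))|\le(2I_z)^{1/2}$. Splitting the matrix units of $A$
into real and imaginary parts, we see that each of the $k^2$ blocks of $G^z$
has trace norm at most $2(2I_z)^{1/2}$. So
$\sum_zq_z\|G^z\|_1\le\eta$ by the choice of $n$. As
$\omega_{AB_j}=\sum_zq_z\omega^z$, the state
$\omega'=\sum_zq_z\,\omega^z_A\otimes\omega^z_{B_j}$ satisfies
\begin{equation*}
\|\rho-\omega'\|_1\le2\gamma,\qquad\text{where}\quad
\gamma=\tfrac12(m+1)\eta\ge\eta .
\end{equation*}

The list $z$ is the outcome of a measurement on $B$ in the state $\rho$, and
$\omega'$ is obtained by preparing a state from this outcome. Data processing
gives $I(A:B)_{\omega'}\le I(A:B)_\rho-D(\rho)$. The states $\rho$ and
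$\omega'$ have the same marginal on $A$, so $D(\rho)$ is bounded by
\eqref{eqAFW}. Hence
\begin{equation*}
D(\rho)\le\eps:=C_1\,\eta\log^2(k/\eta)
\end{equation*}
for a universal $C_1\ge1$. If $\eps\le1/2$ we apply proposition~\ref{main}
and use $\eps\ge\eta$. Otherwise $\dist(\rho)\le2\le3\eps^{1/4}$. In both
cases we obtain the stated bound.
\end{proof}

\section{Two examples}
The first example shows that the exponent $1/4$ in propositions~\ref{main}
and~\ref{holevo} cannot be increased. This is already so for ensembles of
three states, and it remains so when only projective measurements are
allowed. We use the clock and shift matrices, familiar from Voiculescu's
example of almost commuting unitaries \cite{Voi}.

\begin{prop}\label{sharp}
There is a constant $c>0$ such that, for all large integers $m$, there is a
state $\rho=\frac13(\rho_0\oplus\rho_1\oplus\rho_2)$ on
$\C^3\otimes\C^{m^2}$ with
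\begin{equation*}
D(\rho)\le m^{-4}\qquad\text{and}\qquad\dist(\rho)\ge c\,m^{-1}.
\end{equation*}
\end{prop}
\begin{proof}
Let $n=m^2$ and let $(f_q)$, $q\in\mathbb{Z}/n\mathbb{Z}$, be an orthonormal
basis of $B$. Define
\begin{equation*}
Uf_q=e^{2\pi iq/n}f_q,\quad Vf_q=f_{q+1},\quad
H=\tfrac14(V+V^*),\quad R=\sqrt{8/9}\,(1+H).
\end{equation*}
Each $Rf_q$ is a unit vector. Measuring it in the basis $(f_q)$ gives $q$
with probability $8/9$, and each of $q\pm1$ with probability $1/18$. For
$x=0,1,2$ and $0\le t\le1/2$ put
\begin{equation*}
g_t(x,q)=1+t\cos\Bigl(\frac{2\pi q}n-\frac{2\pi x}3\Bigr),\qquad
\rho_x=\frac1n\sum_qg_{1/2}(x,q)\,Rf_qf_q^*R .
\end{equation*}

We first estimate the discord. The probability distribution $g_t/(3n)$ has
uniform marginals and mutual information
$J(t)=\frac1{3n}\sum_{x,q}g_t\log g_t$. The cosines sum to zero and
$|\log g_t|\le\log2$, so $|J'(t)|\le\log2$. By data processing
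$I(A:B)\le J(1/2)$. Measuring $B$ in the basis $(f_q)$ produces the
distribution $g_t/(3n)$ with $t=\frac12(\frac89+\frac19\cos\frac{2\pi}n)$.
Hence
\begin{equation*}
D(\rho)\le\frac{\log2}{18}\Bigl(1-\cos\frac{2\pi}n\Bigr)\le n^{-2}=m^{-4}.
\end{equation*}

Now let $\chi$ be a state fixed by some $P_\be$ and put
$\eta=\|\rho-\chi\|_1$. For an operator $X$ on $B$ define
\begin{equation*}
\delta(X)=\sup_w\tfrac1n\|wX-Xw\|_1,
\end{equation*}
where $w$ runs through the unitaries that are diagonal in $\be$. This is a
seminorm that vanishes on the scalars and satisfies
\begin{equation}\label{eqleib}
\delta(XX')\le\delta(X)\|X'\|+\|X\|\delta(X').
\end{equation}
Since $P_\be(X)$ is the average of the operators $wXw^*$, we also have
$\frac1n\|X-P_\be(X)\|_1\le\delta(X)$.

The three diagonal blocks of $\chi$ commute with every $w$, so
$\sum_x\delta(n\rho_x)\le6\eta$. From the identities
\begin{equation*}
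R^2=\frac13\sum_xn\rho_x,\qquad
RUR=\frac43\sum_xe^{2\pi ix/3}\,n\rho_x
\end{equation*}
we get $\delta(R^2)\le2\eta$ and $\delta(RUR)\le8\eta$. The operator $R$ is
positive and $\|1-R^2/2\|\le8/9$. So $R$ and $R^{-1}$ are given by binomial
series in $1-R^2/2$. By \eqref{eqleib} the numbers $\delta(R)$ and
$\delta(R^{-1})$, and then also $\delta(H)$ and $\delta(U)$, are at most
$C\eta$ for a universal $C$.

Put $U_1=U^m$ and $U_2=(e^{iH})^m$. Using \eqref{eqleib} again we find
$\delta(U_1),\delta(U_2)\le C'm\eta$ for a universal $C'$. The operators
$P_\be(U_1)$ and $P_\be(U_2)$ are commuting contractions, so
\begin{equation}\label{eqcomm}
\tfrac1n\|U_1U_2-U_2U_1\|_1\le2\delta(U_1)+2\delta(U_2)\le4C'm\eta .
\end{equation}
On the other hand $U_1VU_1^*=e^{2\pi i/m}V$. Diagonalizing $V$ and writing
$\phi_l=2\pi l/n$, we see that the left hand side of \eqref{eqcomm} equals
\begin{equation*}
\frac1n\sum_{l=1}^n\Bigl|\exp\Bigl(\frac{im}2
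\bigl(\cos(\phi_l+\tfrac{2\pi}m)-\cos\phi_l\bigr)\Bigr)-1\Bigr| .
\end{equation*}
As $m\to\infty$ this converges to
$\frac1{2\pi}\int_0^{2\pi}|e^{-i\pi\sin\phi}-1|\,d\phi>0$. So $\eta\ge c/m$
for all large $m$, with $c>0$ universal.
\end{proof}

The second example shows that the hypothesis of proposition~\ref{main}
cannot be weakened to the approximate invariance obtained in \cite{SW}. It
hides a loss of information in a shift along a long chain, a device known
from embezzlement and coherent state exchange \cite{vDH,LTW}.

\begin{prop}\label{embezzle}
For every $L\ge2$ there exist a bipartite state $\rho$ and a
measure-and-prepare channel $\Phi$ on $B$ such that
\begin{equation*}
\|(\id\otimes\Phi)(\rho)-\rho\|_1\le2/L
\qquad\text{and}\qquad\dist(\rho)\ge1/4 .
\end{equation*}
\end{prop}
\begin{proof}
Let $\phi_1,\dots,\phi_4\in\C^2$ be the vectors $(1,0)$, $(0,1)$ and
$(1,\pm1)/\sqrt2$. They satisfy
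\begin{equation*}
\sum_b\phi_b\phi_b^*=2\cdot1\qquad\text{and}\qquad
\sum_b|\langle f,\phi_b\rangle|^4\le\tfrac32\|f\|^4
\quad\text{for all } f\in\C^2 .
\end{equation*}
Indeed, for a unit vector with Bloch vector $(r_1,r_2,r_3)$ the last sum is
$1+(r_1^2+r_3^2)/2$.

Let $A$ have an orthonormal basis indexed by the words
$x\in\{1,2,3,4\}^L$. Let $B$ be the direct sum of copies $B_{l,w}$ of $\C^2$,
where $1\le l\le L$ and $w$ is a word of length $l-1$. Denote by $\xi_{x,l}$
the vector $\phi_{x_l}$ in the copy with $w=x_1\cdots x_{l-1}$, and put
\begin{equation*}
\rho=\frac1{4^LL}\bigoplus_x\sum_{l=1}^L\xi_{x,l}\,\xi_{x,l}^* .
\end{equation*}
The marginal $\sigma$ acts on $B_{l,w}$ as the scalar $2\cdot4^{-l}/L$.

The channel $\Phi$ measures $(l,w)$. If $l\ge2$ it prepares $\xi_{x,l-1}$,
which depends only on $w$. If $l=1$ it prepares a fixed state. In the sum
over $l$ this reproduces all terms but one, which proves the first estimate.

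Let $e\in B$ be a unit vector with components $e_{l,w}$. The square root of
$\rho$ is given by the same formula as $\rho$, with the factor
$2^{-L}L^{-1/2}$ in front. The triangle inequality over the pairs $(l,w)$
gives
\begin{align*}
\|ee^*\rho^{1/2}ee^*\|_2
&\le\sum_{l,w}\Bigl(\frac{4^{-l}}L
\sum_b|\langle e_{l,w},\phi_b\rangle|^4\Bigr)^{1/2}\\
&\le\sqrt{3/4}\,\langle e,\sigma^{1/2}e\rangle
\le\sqrt{3/4}\,\langle e,\sigma e\rangle^{1/2}.
\end{align*}
Summing the squares over any orthonormal basis $\be$, we get
$\|P_\be(\rho^{1/2})\|_2^2\le3/4$. So $\off(\rho^{1/2})\ge1/4$, and
lemma~\ref{lemdist} gives the second estimate.
\end{proof}

Preparing two copies instead of one turns $\Phi$ into a channel that
broadcasts this state with error $2/L$. So the bound in
proposition~\ref{broadcast}, unlike the bounds in propositions~\ref{main}
and~\ref{holevo}, must depend on the dimension of $A$.

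\begin{thebibliography}{99}

\bibitem{BCFJS}
H.~Barnum, C.M.~Caves, C.A.~Fuchs, R.~Jozsa and B.~Schumacher,
\emph{Noncommuting mixed states cannot be broadcast}, Phys. Rev. Lett.
\textbf{76} (1996), 2818--2821.

\bibitem{BPH}
F.G.S.L.~Brand\~ao, M.~Piani and P.~Horodecki, \emph{Generic emergence of
classical features in quantum Darwinism}, Nature Commun. \textbf{6} (2015),
7908.

\bibitem{CSW}
M.~Christandl, N.~Schuch and A.~Winter, \emph{Entanglement of the
antisymmetric state}, Comm. Math. Phys. \textbf{311} (2012), 397--422.

\bibitem{vDH}
W.~van Dam and P.~Hayden, \emph{Universal entanglement transformations
without communication}, Phys. Rev. A \textbf{67} (2003), 060302.

\bibitem{Datta}
A.~Datta, \emph{A condition for the nullity of quantum discord}, preprint,
arXiv:1003.5256, 2010.

\bibitem{DRVW}
A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang, \emph{Matrix
approximation and projective clustering via volume sampling}, Theory Comput.
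\textbf{2} (2006), 225--247.

\bibitem{FR}
O.~Fawzi and R.~Renner, \emph{Quantum conditional mutual information and
approximate Markov chains}, Comm. Math. Phys. \textbf{340} (2015), 575--611.

\bibitem{HV}
L.~Henderson and V.~Vedral, \emph{Classical, quantum and total
correlations}, J. Phys. A \textbf{34} (2001), 6899--6905.

\bibitem{Holevo}
A.S.~Holevo, \emph{Bounds for the quantity of information transmitted by a
quantum communication channel}, Problems Inform. Transmission \textbf{9}
(1973), 177--183.

\bibitem{HKPV}
J.B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Determinantal
processes and independence}, Probab. Surv. \textbf{3} (2006), 206--229.

\bibitem{ILW}
B.~Ibinson, N.~Linden and A.~Winter, \emph{Robustness of quantum Markov
chains}, Comm. Math. Phys. \textbf{277} (2008), 289--304.

\bibitem{LTW}
D.~Leung, B.~Toner and J.~Watrous, \emph{Coherent state exchange in
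multi-prover quantum interactive proof systems}, Chicago J. Theoret. Comput.
Sci. (2013), article 11.

\bibitem{LS}
S.~Luo and W.~Sun, \emph{Decomposition of bipartite states with applications
to quantum no-broadcasting theorems}, Phys. Rev. A \textbf{82} (2010),
012338.

\bibitem{OZ}
H.~Ollivier and W.H.~Zurek, \emph{Quantum discord: a measure of the
quantumness of correlations}, Phys. Rev. Lett. \textbf{88} (2001), 017901.

\bibitem{Piani}
M.~Piani, \emph{Hierarchy of efficiently computable and faithful lower
bounds to quantum discord}, Phys. Rev. Lett. \textbf{117} (2016), 080401.

\bibitem{PHH}
M.~Piani, P.~Horodecki and R.~Horodecki, \emph{No-local-broadcasting theorem
for multipartite quantum correlations}, Phys. Rev. Lett. \textbf{100}
(2008), 090502.

\bibitem{PS}
R.T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical
anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

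\bibitem{RSI}
W.~Roga, D.~Spehner and F.~Illuminati, \emph{Geometric measures of quantum
correlations: characterization, quantification, and comparison by distances
and operations}, J. Phys. A \textbf{49} (2016), 235301.

\bibitem{SW}
K.P.~Seshadreesan and M.M.~Wilde, \emph{Fidelity of recovery, squashed
entanglement, and measurement recoverability}, Phys. Rev. A \textbf{92}
(2015), 042321.

\bibitem{Voi}
D.~Voiculescu, \emph{Asymptotically commuting finite rank unitary operators
without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45}
(1983), 429--431.

\bibitem{Wilde}
M.M.~Wilde, \emph{Recoverability in quantum information theory}, Proc. R.
Soc. A \textbf{471} (2015), 20150338.

\bibitem{Winter}
A.~Winter, \emph{Tight uniform continuity bounds for quantum entropies:
conditional entropy, relative entropy distance and energy constraints},
Comm. Math. Phys. \textbf{347} (2016), 291--313.

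\end{thebibliography}
\end{document}
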